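\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{corollary}[theo]{Corollary}
\newtheorem{prop}[theo]{Proposition}
\newcommand{\CC}{\mathbb C}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\g}{\mathfrak g}
\newcommand{\kk}{\mathfrak k}
\newcommand{\cc}{\mathfrak c}
\newcommand{\ft}{\mathfrak t}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fb}{\mathfrak b}
\newcommand{\fu}{\mathfrak u}
\newcommand{\p}{\mathfrak p}
\newcommand{\q}{\mathfrak q}
\newcommand{\m}{\mathfrak m}
\newcommand{\n}{\mathfrak n}
\newcommand{\nb}{\bar{\mathfrak n}}
\newcommand{\C}{\mathcal C}
\newcommand{\ind}{\operatorname{ind}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\ty}[1]{\langle #1\rangle}

\title{SIMPLE STRICT GENERALIZED HARISH-CHANDRA MODULES FOR LOCALLY SIMPLE LIE ALGEBRAS}
\author{Claude}
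\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
Let $\g$ be an infinite dimensional locally simple Lie algebra, let $\kk_0\neq0$ be a finite dimensional semisimple subalgebra, and let $\kk=\kk_0+C_\g(\kk_0)$. We prove that infinitely many of the cohomologically induced modules of Penkov and Zuckerman are simple and have Fernando-Kac subalgebra exactly $\kk$. If $\g$ is diagonal, these modules have finite type, and a uniform version of this property characterizes diagonal Lie algebras. For an explicit non-diagonal $\g$, no simple strict $(\g,\kk)$-module of finite type exists. For a locally reductive $\g$ with finitely many $\kk_0$-types, we also classify the simple modules with a sufficiently dominant lowest $\kk_0$-type.
\end{abstract}

\noindent (2020 MSC): Primary 17B10, Secondary 17B55, 17B65

\section{Introduction}

A Lie algebra $\g$ is \emph{locally simple} if it is the union of a chain $\g_1\subset\g_2\subset\dots$ of finite dimensional simple Lie algebras. The best known examples, such as $sl(\infty)$, $so(\infty)$, $sp(\infty)$ and $sl(2^\infty)$, are \emph{diagonal}: the natural module of each $\g_{n+1}$ restricts to a sum of natural, conatural and trivial $\g_n$-modules. A non-diagonal example is obtained by iterating the embedding $sl(V)\subset sl(V\otimes V)$. All these Lie algebras belong to the larger class of locally reductive Lie algebras.

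Let $\g$ be locally reductive, let $\kk_0$ be a finite dimensional reductive in $\g$ subalgebra, and set $\kk=\kk_0+C_\g(\kk_0)$. Penkov and Zuckerman \cite{PZ2} attach a $(\g,\kk)$-module $A(\p,E)$ to a compatible parabolic subalgebra $\p=\m\oplus\n$ and a suitable $\m$-module $E$. Their aim is to find simple modules of finite type which are \emph{strict}, meaning that only the elements of $\kk$ act locally finitely. Their main result, \cite[Theorem 3.2]{PZ2}, gives finite type for $A(\p,E)$ when it is known for $\ind_\p^\g E$, and it produces a simple subquotient of $A(\p,E)$. The subquotient is shown to be strict under a condition on central characters when $\kk$ is a maximal subalgebra, and to be unique when the bottom layer is simple over $\kk$. Simple strict modules of finite type are obtained there for two families of pairs: $gl(p)\subset gl(p\Theta)$, and a member of the standard chain of $sl(\infty)$, $so(\infty)$ or $sp(\infty)$.

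One would like to know whether such modules exist for \emph{every} infinite dimensional locally simple $\g$ and \emph{every} semisimple $\kk_0\ne0$. We prove the following.
\begin{itemize}
\item Simple strict $(\g,\kk)$-modules always exist. Indeed, $A(\p,E)$ is itself simple and strict for infinitely many explicit one-dimensional $E$ (Theorem \ref{simple}, Corollary \ref{strict}).
\item If $\g$ is diagonal, these modules have finite type, with lengths bounded uniformly along the chain. Conversely, the existence of a simple strict module with this uniform property forces $\g$ to be diagonal (Theorem \ref{iff}).
\item Finite type cannot be achieved in general. It fails for all simple strict modules in the non-diagonal example above (Theorem \ref{counter}).
\end{itemize}
For diagonal $\g$ we also show that $\kk$ is primal for every reductive in $\g$ subalgebra $\kk_0$ (Corollary \ref{primal}). The existence results rest on Theorem \ref{main}, which holds for any locally reductive $\g$. It proves strictness of all non-zero submodules of $A(\p,E)$ for semisimple $\kk_0$, with no assumption on maximality or central characters. Under a dominance condition, it also proves that $A(\p,E)$ is generated by its bottom layer, and it classifies the resulting simple modules.

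For $\dim\g<\infty$, the primality of reductive subalgebras containing their centralizers is due to Penkov, Serganova and Zuckerman \cite{PSZ1}. A non-integrality condition under which $\kk$ is a maximal reductive subalgebra of the Fernando-Kac subalgebra appears in \cite{PZ4}. The model for our classification is the reconstruction theorem of \cite{PZ1}. Its genericity condition involves the sum of all weights of $\n$, which diverges in our setting; the condition used here ignores multiplicities. For $\kk_0=sl(2)$ and $\dim\g<\infty$, a better bound and an equivalence of categories are known \cite{PZ3,PSZ2}. Among our tools, Lemma \ref{pres} uses the dimension shifting familiar from Castelnuovo-Mumford regularity. Irreducibility at a non-integral parameter, used in Section 4, is a well-known phenomenon in finite dimensions, cf.\ \cite{BB}. Detecting diagonality by the growth of weights is an idea of Baranov \cite{B}.

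We do not determine whether some non-diagonal $\g$ admits a simple strict $(\g,\kk)$-module which has finite type, but not uniformly. Also, we consider only parabolic subalgebras meeting $\kk_0$ in a Borel subalgebra.

\section{Preliminaries}

\subsection{Conventions}
The ground field is $\CC$, and $\ind_\fa^\g N=U(\g)\otimes_{U(\fa)}N$. Throughout, $\g=\cup_n\g_n$ is \emph{locally reductive}: each $\g_n$ is finite dimensional, reductive, and reductive in $\g_{n+1}$. The case $\dim\g<\infty$ is allowed in Sections 2 and 3. We fix a reductive in $\g$ subalgebra $\kk_0\subset\g_1$ with Cartan subalgebra $\ft_0$, and put $\cc=C_\g(\kk_0)$, $\kk=\kk_0+\cc$. For a subalgebra $\fa$ and $n\ge1$ we write $\fa_n=\fa\cap\g_n$.

We fix $h\in\ft_0$ which has integer eigenvalues in $\g$ and satisfies $C_{\kk_0}(h)=\ft_0$. Let $\n$, $\m$, $\nb$ be the sums of the negative, zero and positive eigenspaces of $h$ in $\g$. Set
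$$\p=\m\oplus\n,\qquad \fb_0=\p\cap\kk_0,\qquad \nb_0=\nb\cap\kk_0,\qquad s=\dim\nb_0 .$$
The positive roots of $\kk_0$ are those of $\nb_0$. Their half-sum is $\rho$, and $w\cdot\nu=w(\nu+\rho)-\rho$. A \emph{$\kk_0$-type} is a simple finite dimensional $\kk_0$-module $V(\nu)$, where $\nu$ is the highest weight. For a module $X$, we denote by $X^\nu$ the $\ft_0$-weight space and by $X\ty\nu=(X^\nu)^{\nb_0}$ the space of highest vectors in it. Both are $\cc$-modules.

\subsection{Locally simple Lie algebras}\label{ls}
Let $\g$ be locally simple and infinite dimensional. After dropping finitely many terms of the chain, each $\g_n$ is $sl(V_n)$, $so(V_n)$ or $sp(V_n)$. We call $\g$ \emph{diagonal} if the chain can be chosen so that, for all $n$, the $\g_n$-module $V_{n+1}$ is a sum of copies of $V_n$, $V_n^*$ and $\CC$.

Let $\kappa_n$ be the invariant form on $\g_n$ for which long roots have square length $2$. The trace form of $V_n$ is $\kappa_n$ or $2\kappa_n$. We have $\kappa_n|_{\g_1}=\iota_n\kappa_1$, where the Dynkin indices $\iota_n$ form a non-decreasing sequence of positive integers. The forms $\kappa_n/\iota_n$ combine to an invariant form $\kappa$ on $\g$.

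\subsection{$(\g,\kk)$-modules}
The elements of $\g$ acting locally finitely on a $\g$-module $X$ form a subalgebra $\g[X]$, the \emph{Fernando-Kac subalgebra} \cite{F}. As in \cite{PZ2}, $X$ is a \emph{$(\g,\kk)$-module} if each $\kk_n$ acts locally finitely, and it is \emph{strict} if $\g[X]=\kk$. It has \emph{finite type} if its finitely generated $\kk$-submodules have finite length and each simple $\kk$-module occurs in them with bounded multiplicity.

A simple $(\g,\kk_0)$-module is a quotient of some $U(\g)\otimes V(\nu)$, so it is semisimple over $\kk_0$. We say that a $\kk_0$-semisimple $(\g,\kk)$-module $X$ has \emph{uniformly finite type} if, for some choice of the chain, $X$ is an increasing union of $\g_n$-submodules $X_n$ such that, for each $\nu$, the length of the $\cc_n$-module $X_n\ty\nu$ is bounded in $n$. For locally simple $\g$, the chain is required to consist of simple algebras. In this situation each $X\ty\nu$ has finite length over $\cc$, so $X$ has finite type.

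A nilpotent element of a simple $\g_n$ acts locally nilpotently on $U(\g)$. Hence, for a simple module $X$,
\begin{equation}\label{nil}
\text{if such an element kills a non-zero vector of $X$, it lies in $\g[X]$.}
\end{equation}

\subsection{The Zuckerman functor}
Let $\C(\g,\ft_0)$ and $\C(\g,\kk_0)$ be the categories of $\g$-modules which are locally finite and semisimple over $\ft_0$, respectively $\kk_0$. Let $\Gamma:\C(\g,\ft_0)\to\C(\g,\kk_0)$ be the functor of $\kk_0$-finite vectors. We use the following standard facts; see \cite[Proposition 2.5]{PZ2}, \cite{EW} and \cite[Chapters II, III, VII]{KV}.
\begin{itemize}
\item[(Z1)] Injective objects of $\C(\g,\ft_0)$ remain injective in $\C(\kk_0,\ft_0)$. The functors $R^i\Gamma$ commute with restriction to subalgebras containing $\kk_0$, with direct limits, with tensoring by finite dimensional modules, and with the action of the center of $U(\g)$.
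\item[(Z2)] The space $(R^i\Gamma Y)\ty\nu=\Ext^i_{\kk_0,\ft_0}(V(\nu),Y)$ is the $i$-th cohomology of the complex $\Hom_{\ft_0}(\Lambda^\cdot(\kk_0/\ft_0)\otimes V(\nu),Y)$. In particular $R^i\Gamma=0$ for $i>2s$.
\item[(Z3)] If $\dim\g<\infty$ and $Y^\vee=\oplus_\nu(Y^\nu)^*$, then $R^s\Gamma(Y^\vee)$ is isomorphic to the $\g$-module of $\kk_0$-finite vectors in $(R^s\Gamma Y)^*$.
\end{itemize}

\begin{lemma}\label{bgg}
Let $Y\in\C(\g,\ft_0)$ be free over $U(\nb_0)$, and set
$$\bar Y=H^s(\nb_0,Y)=(Y/\nb_0Y)\otimes\CC_{-2\rho}.$$
Then $R^i\Gamma Y=0$ for $i<s$. For dominant integral $\nu$, the space $(R^{s+i}\Gamma Y)\ty\nu$ is the $i$-th cohomology of a complex with terms $\bigoplus_{\ell(w)=i}\bar Y^{w\cdot\nu}$. The resulting injection
$$\pi:(R^s\Gamma Y)^{\nb_0}\to\bar Y$$
is natural in $Y$ and commutes with $C_\g(\nb_0)$.
\end{lemma}

\begin{proof}
Let $I^\cdot$ be an injective resolution of $Y$. Let $B_\cdot$ be the resolution of $V(\nu)$ by Verma modules, $B_i=\bigoplus_{\ell(w)=i}\Delta(w\cdot\nu)$, see \cite{BGG}. By Shapiro's lemma, $\Ext^j_{\kk_0,\ft_0}(\Delta(\lambda),\cdot)=H^j(\nb_0,\cdot)^\lambda$. In particular, $I^\cdot$ consists of $\nb_0$-acyclic modules. As $Y$ is free, $H^j(\nb_0,Y)=0$ for $j\neq s$. The two spectral sequences of the double complex $\Hom_{\kk_0}(B_\cdot,I^\cdot)$ now give the first two assertions. The edge map $\pi$ is induced by the inclusion of complexes $\Gamma(I^\cdot)^{\nb_0}\subset(I^\cdot)^{\nb_0}$, which gives the last one.
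\end{proof}

\begin{lemma}\label{indu}
For $Y\in\C(\kk_0,\ft_0)$, there is a natural isomorphism of $\g$-modules $R^i\Gamma(\ind_{\kk_0}^\g Y)\simeq\ind_{\kk_0}^\g R^i\Gamma Y$.
\end{lemma}

\begin{proof}
Let $I^\cdot$ be an injective resolution of $Y$. Over $\kk_0$ we have $\ind_{\kk_0}^\g I^j\simeq S^\cdot(\g/\kk_0)\otimes I^j$, and $S^\cdot(\g/\kk_0)$ is a direct sum of finite dimensional modules. By (Z1), $\ind_{\kk_0}^\g I^\cdot$ is a $\Gamma$-acyclic resolution, and $\Gamma(\ind_{\kk_0}^\g I^\cdot)=\ind_{\kk_0}^\g\Gamma I^\cdot$.
\end{proof}

\section{The Construction}

Let $\mu$ be a dominant integral weight of $\kk_0$, and let $E\ne0$ be an $\m$-module on which $\ft_0$ acts via $\mu+2\rho$. Let $\n$ act on $E$ by zero. Following \cite{PZ2}, set
$$M=M(\p,E)=\ind_\p^\g E,\qquad A=A(\p,E)=R^s\Gamma M .$$
The \emph{bottom layer} of $A$ is its $V(\mu)$-isotypic component. We grade $M=U(\nb)\otimes E$ by the eigenvalues of $h$, shifted so that $E$ has degree $0$.

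Let $\q$ be the largest $\kk_0$-submodule of $\p$. Let $d$ be the supremum of the numbers $|\beta(\alpha^\vee)|$, where $\beta$ is a $\ft_0$-weight of $\g$ and $\alpha$ is a simple root of $\kk_0$. We call $\mu$ \emph{ample} if
$$\mu(\alpha^\vee)\geq(s+1)d\quad\text{for all simple roots $\alpha$ of $\kk_0$.}$$
Note that $d<\infty$ whenever $\g$ contains only finitely many $\kk_0$-types.

Part (a) of the next theorem is a form of results of \cite{PZ2}, and is included for later use.

\begin{theo}\label{main}
\begin{itemize}
\item[(a)] Each $A\ty\nu$ embeds in $\bar M^\nu$ as a $\cc$-module. We have $A\ty\mu\simeq E$, and $A\ty\nu=0$ if $\nu(h)<\mu(h)$. If each $\cc_n$ acts locally finitely on $E$, then $A$ is a $(\g,\kk)$-module.
\item[(b)] Every non-zero submodule $X\subset A$ satisfies $\g[X]\subset\kk_0+\q$. If $\kk_0$ is semisimple and each $\cc_n$ acts locally finitely on $E$, then $X$ is a strict $(\g,\kk)$-module.
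\item[(c)] If $\mu$ is ample, then $R^i\Gamma M=0$ for $i\ne s$, and $A$ is generated by its bottom layer.
\item[(d)] Let $\mu$ be ample and $\m=C_\g(\ft_0)$. If $E$ is simple, then $A$ has a unique simple quotient $X(E)$, and $X(E)\ty\mu\simeq E$. The map $E\mapsto X(E)$ is a bijection between the isomorphism classes of simple $\m$-modules of $\ft_0$-weight $\mu+2\rho$ and those of simple $(\g,\kk_0)$-modules which contain $V(\mu)$ and contain no $V(\mu+\beta)$ with $\beta$ a weight of $\n$.
\end{itemize}
\end{theo}

\begin{proof}[Proof of (a) and (b)]
(a) The module $M$ is free over $U(\nb_0)$, and
\begin{equation}\label{mbar}
\bar M=\bigl(U(\nb)/\nb_0U(\nb)\bigr)\otimes E\otimes\CC_{-2\rho}.
\end{equation}
The least eigenvalue of $h$ in $\bar M$ is $\mu(h)$, with eigenspace $E\otimes\CC_{-2\rho}$. Since $(w\cdot\mu)(h)<\mu(h)$ for $w\ne1$, the first two assertions follow from Lemma \ref{bgg}. If $\cc_n$ acts locally finitely on $E$, it does so on $\bar M$, hence on $A^{\nb_0}$, hence on $A$.

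(b) Let $x\in\nb\setminus\nb_0$ be a weight vector commuting with $\nb_0$. The associated graded of the first factor in (\ref{mbar}) is $S^\cdot(\nb/\nb_0)$, on which $x$ acts as multiplication by a non-zero element. So $x$ acts injectively on $\bar M$, and therefore on $A^{\nb_0}$. If $0\ne v\in X^{\nb_0}$ is a weight vector, the vectors $x^jv$ are non-zero and have distinct weights. Thus $x\notin\g[X]$.

Now write $\g[X]=\kk_0\oplus\mathfrak r$ as a $\kk_0$-module. By the above, the highest weight $\beta$ of any simple submodule of $\mathfrak r$ satisfies $\beta(h)\le0$. Such a submodule lies in $\p$, so $\mathfrak r\subset\q$. If $\kk_0$ is semisimple, then $\beta(h)>0$ for every non-zero dominant $\beta$. Then $\q=\cc$, and strictness follows from (a).
\end{proof}

For the remaining parts we need a presentation of $A$.

\begin{lemma}\label{pres}
Let $\mu$ be ample, let $\fb_0\subset\fa\subset\p$ be a subalgebra, and let $N$ be an $\fa$-module on which $\ft_0$ acts via $\mu+2\rho$. Then $R^i\Gamma(\ind_\fa^\g N)=0$ for $i>s$. Moreover, $R^s\Gamma(\ind_\fa^\g N)$ is the quotient of $\ind_{\kk_0}^\g(V(\mu)\otimes N)$ by a submodule generated by $\kk_0$-types $V(\mu+\beta)$, with $\beta$ a weight of $\fa/\fb_0$. Here $\kk_0$ acts on $V(\mu)\otimes N$ through the first factor.
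\end{lemma}

\begin{proof}
Take the relative standard resolution for the pair $(\fa,\fb_0)$, see \cite[Section 9]{BGG}; if $\dim\fa=\infty$, it is exact as a direct limit. Tensoring it with $N$ and inducing to $\g$, we get a resolution $C_\cdot$ of $\ind_\fa^\g N$ with
$$C_j=\ind_{\kk_0}^\g Y_j,\qquad Y_j=\ind_{\fb_0}^{\kk_0}\bigl(\Lambda^j(\fa/\fb_0)\otimes N\bigr).$$
The weights of $\bar Y_j$ have the form $\mu+\beta_1+\dots+\beta_j$, where the $\beta_i$ are weights of $\fa/\fb_0$. For $j\le s+1$ they are dominant by ampleness. Lemmas \ref{bgg} and \ref{indu} therefore give
\begin{equation}\label{van}
R^i\Gamma C_j=0\quad\text{for } i>s,\ j\le s+1.
\end{equation}
They also show that $R^s\Gamma C_0=\ind_{\kk_0}^\g(V(\mu)\otimes N)$, and that $R^s\Gamma C_1$ is generated by types $V(\mu+\beta)$.

Break the resolution into exact sequences $0\to Z_{j+1}\to C_j\to Z_j\to0$, with $Z_0=\ind_\fa^\g N$. For $i>s$ and $j\le2$, (\ref{van}) yields injections
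$$R^i\Gamma Z_j\hookrightarrow R^{i+1}\Gamma Z_{j+1}\hookrightarrow\dots\hookrightarrow R^{i+s}\Gamma Z_{j+s},$$
and the last module is zero by (Z2). The case $j=0$ is the first assertion. The cases $j=1,2$ show that $R^s\Gamma C_1\to R^s\Gamma C_0\to R^s\Gamma Z_0\to0$ is exact.
\end{proof}

\begin{proof}[Proof of (c) and (d)]
(c) Apply Lemma \ref{bgg}, and Lemma \ref{pres} with $\fa=\p$ and $N=E$.

(d) Here $\ft_0$ is central in $\m$. Let $R$ be the quotient algebra of $U(\m)$ in which $\ft_0$ acts via $\mu+2\rho$, and put $P=A(\p,R)$. Let $\C_\mu$ consist of those $X\in\C(\g,\kk_0)$ with $X\ty{\mu+\beta}=0$ for all weights $\beta$ of $\n$. By (a), it contains $A(\p,E)$ for every $R$-module $E$.

We have $M(\p,R)=\ind_{\ft_0\oplus\n}^\g\CC_{\mu+2\rho}$. By Lemma \ref{pres}, $P$ is generated by $1\in R=P\ty\mu$, and evaluation at $1$ is an isomorphism
$$J(X):=\Hom_\g(P,X)\simeq X\ty\mu\qquad\text{for }X\in\C_\mu .$$
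Thus $J$ is exact on $\C_\mu$. Right multiplication on $R$ makes $J(X)$ a left $R$-module. The naturality of $\pi$ shows that $J(A(\p,E))\simeq E$ as $R$-modules.

Let $E$ be simple. A submodule $X\subset A$ has $J(X)=0$ or $J(X)=E$, and in the second case $X=A$ by (c). So the sum of all proper submodules is proper. The quotient by this sum is $X(E)$, and $J(X(E))\simeq E$.

Conversely, let $X\in\C_\mu$ be simple with $J(X)\ne0$. Every non-zero $f\in J(X)$ is surjective, so $J(X)=Rf$ by exactness. Hence $J(X)$ is simple. Suppose that $X'\in\C_\mu$ is also simple, and that an isomorphism $J(X)\simeq J(X')$ sends $f$ to $f'$. The image $Z$ of $(f,f'):P\to X\oplus X'$ satisfies $J(Z)=R(f,f')\neq J(X)\oplus J(X')$. So $Z$ is a proper submodule projecting onto both summands, and $X\simeq X'$. In particular $X\simeq X(J(X))$.
\end{proof}

\section{The locally simple case}

From now on $\g$ is infinite dimensional and locally simple, with a chain as in Subsection \ref{ls}, and $h\neq0$. For a real number $r>0$ put
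$$\chi=r\,\kappa(h,\cdot),\qquad \mu=\chi|_{\ft_0}-2\rho .$$
Since $\m=C_\g(h)$, the functional $\chi$ defines a one-dimensional $\m$-module $\CC_\chi$. If $\alpha$ is a root of $\kk_0$, or a root of $\g_n$ for a Cartan subalgebra containing $\ft_0$, then
\begin{equation}\label{pos}
\kappa(h,\alpha^\vee)=\tfrac12\alpha(h)\,\kappa(\alpha^\vee,\alpha^\vee),
\end{equation}
and $\kappa(\alpha^\vee,\alpha^\vee)$ is a positive rational number. So $\mu$ is dominant integral for all large multiples $r$ of a fixed integer.

\begin{theo}\label{simple}
Assume that $\mu$ is dominant integral.
\begin{itemize}
\item[(a)] If $\iota_n\to\infty$, then $A(\p,\CC_\chi)$ is simple.
\item[(b)] If $\iota_n$ is bounded, then $A(\p,\CC_\chi)$ is simple provided $r$ is large enough.
\end{itemize}
\end{theo}

For a character $\psi$ of $\m_n$, write $M_n(\psi)=\ind_{\p_n}^{\g_n}\CC_\psi$ and $A_n(\psi)=R^s\Gamma M_n(\psi)$. By (Z1), $A(\p,\CC_\chi)=\varinjlim A_n(\chi)$. This module is non-zero by Theorem \ref{main}(a).

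\begin{lemma}\label{crit}
Let $\mu'=\psi|_{\ft_0}-2\rho$ be ample for $\g_n$. Suppose that $M_n(\psi)$ has no non-zero $\n_n$-invariants in degrees $1,\dots,D$. If $\nu(h)\le\mu'(h)+D$, then every non-zero vector of $A_n(\psi)\ty\nu$ generates $A_n(\psi)$.
\end{lemma}

\begin{proof}
Let $M'$ be the $\g_n$-module induced from the character $-\psi$ of $\m_n\oplus\nb_n$. There is a homomorphism $\varphi:M_n(\psi)\to(M')^\vee$ which is bijective in degree $0$. The lowest degree part of its kernel consists of $\n_n$-invariants, so $\varphi$ is injective in degrees $\le D$. The two modules have the same $\ft_0$-character, so $\varphi$ is bijective in these degrees. The complex in (Z2) involves only weights $\lambda$ with $\lambda(h)\le(\nu+2\rho)(h)$, that is, only degrees $\le D$. Hence $R^s\Gamma\varphi$ is injective on $A_n(\psi)\ty\nu$.

By Theorem \ref{main}(c), applied with $-h$ in place of $h$, the module $R^s\Gamma M'$ is generated by $V(\mu')^*$. By (Z3), every non-zero submodule of $R^s\Gamma((M')^\vee)$ therefore contains $V(\mu')$. So the submodule generated by a non-zero vector of $A_n(\psi)\ty\nu$ contains $V(\mu')$. This type has multiplicity one in $A_n(\psi)$ and generates it, by Theorem \ref{main}(a) and (c).
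\end{proof}

\begin{proof}[Proof of Theorem \ref{simple}]
Choose a Cartan subalgebra of $\g_n$ containing $\ft_0$, and positive roots including those of $\nb_n$. Let $\tilde\rho$ be their half-sum. Then $M_n(\chi)$ is a lowest weight module with infinitesimal character $\chi-\tilde\rho$.

(a) It suffices to show that $A_n(\chi)$ is simple for large $n$. Let $\alpha$ be a root of $\nb_n$. We have $\kappa_n(\alpha^\vee,\alpha^\vee)\le4$ and $\kappa_n(h,h)=\iota_n\kappa(h,h)$. By (\ref{pos}) and the Cauchy-Schwarz inequality,
$$0<\chi(\alpha^\vee)=\frac r{\iota_n}\kappa_n(h,\alpha^\vee)\le2r\sqrt{\kappa(h,h)/\iota_n}.$$
Fix any $n$ for which the right hand side is less than $1$. Let $\eta$ be a positive multiple of $\kappa(h,\cdot)$ which is an integral weight of $\g_n$, and put $\chi_j=\chi+j\eta$ for $j\in\ZZ_{\ge0}$.

The integral roots for $\chi_j-\tilde\rho$ are exactly the roots of $\m_n$, and on their coroots this weight agrees with $-\tilde\rho$. This has two consequences. First, by the linkage principle \cite[Chapter 3]{H}, the lowest weight of any composition factor of $M_n(\chi_j)$ is linked to $\chi_j$ by the Weyl group of $\m_n$. It therefore has degree $0$, and $M_n(\chi_j)$ is simple.

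Second, the weights $\chi_j-\tilde\rho$ are regular, differ by integral weights, and lie in the same chamber of their integral root system. For two such weights, the translation functor is an equivalence between the categories of all $\g_n$-modules with the corresponding generalized central characters \cite[Theorem 4.1]{BG}. Let $T$ be the functor from $\chi$ to $\chi_j$. It is a direct summand of the functor $F\otimes(\cdot)$, where $F$ is the simple $\g_n$-module of highest weight $j\eta$.

The $\p_n$-module $F$ maps onto $\CC_{j\eta}$, so $TM_n(\chi)$ maps onto $M_n(\chi_j)$. Since $TM_n(\chi)$ is simple, the two are isomorphic. By (Z1), $TA_n(\chi)\simeq A_n(\chi_j)$. For large $j$, the weight $\chi_j|_{\ft_0}-2\rho$ is ample for $\g_n$ by (\ref{pos}). Then $A_n(\chi_j)$ is simple by Lemma \ref{crit}, and hence so is $A_n(\chi)$.

(b) Let $\iota=\max\iota_n$. The coroots of $\kk_0$, and a fixed positive multiple of $h$, have integer eigenvalues in every $V_n$. The traces of their squares are bounded in $n$. Hence $d<\infty$, and the rank of $h$ in $V_n$ is at most some $a$ independent of $n$. Take $r>4a\iota$ so large that $\mu$ is ample for $\g$. We claim that, for fixed $D$ and all large $n$, the module $M_n(\chi)$ has no non-zero $\n_n$-invariants in degrees $1,\dots,D$.

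If it has, then it contains a lowest weight vector for $\g_n$ of weight $\chi+\gamma$, with $1\le\gamma(h)\le D$. Comparing Casimir eigenvalues, in the form dual to $\kappa_n$, gives
\begin{equation}\label{cas}
2r\gamma(h)/\iota_n+(\gamma,\gamma)=2(\tilde\rho,\gamma).
\end{equation}
We use the standard coordinates $\varepsilon_i$, in which the form is $e$ times the Euclidean one, with $e\in\{1,\frac12\}$. As $\gamma$ is a sum of at most $\gamma(h)$ roots, its coordinates are integers and $\sum|\gamma_i|\le2\gamma(h)$.

Let $W$ be the kernel of $h$ in $V_n$. Over $gl(W)$, $so(W)$ or $sp(W)$, the module $\nb_n$ is a sum of trivial modules and at most $a$ copies of $W$ or $W^*$. By the Pieri rule and the Littlewood restriction rule, for large $n$ the lowest weight of any constituent of $S^\cdot(\nb_n)$ over this algebra has at most $a$ non-zero coordinates. Consequently $\gamma$ is supported in the first $2a$ coordinates and, in type $A$, the last $2a$ coordinates. In these positions $\tilde\rho_i$ differs from $\pm\tilde\rho_1$ by less than $2a$. Therefore
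$$(\tilde\rho,\gamma)=e(j\tilde\rho_1+\theta),\qquad j\in\ZZ,\quad|\theta|\le4a\gamma(h).$$
If $j=0$, then (\ref{cas}) gives $r\le4a\iota$, which is false. If $j\neq0$, then (\ref{cas}) fails for large $n$, because $\tilde\rho_1\to\infty$ while $\theta$ and the left hand side are bounded. This proves the claim.

A non-zero vector of $A(\p,\CC_\chi)\ty\nu$ comes from $A_n(\chi)\ty\nu$ for all large $n$. By the claim and Lemma \ref{crit}, the submodule it generates contains the image of $A_n(\chi)$ for all large $n$. So $A(\p,\CC_\chi)$ is simple.
\end{proof}

\begin{corollary}\label{strict}
If $\kk_0\ne0$ is semisimple, the modules $A(\p,\CC_\chi)$ include infinitely many pairwise non-isomorphic simple strict $(\g,\kk)$-modules.
\end{corollary}

\begin{proof}
One can take for $h$ the sum of the positive coroots of $\kk_0$. Apply Theorems \ref{simple} and \ref{main}(b). The modules are distinguished by $\mu(h)$, by Theorem \ref{main}(a).
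\end{proof}

\section{The diagonal case}

The next proposition extends the stabilization argument of \cite[Sections 4, 5]{PZ2} to all diagonal $\g$ and all $\kk_0$.

\begin{prop}\label{fin}
If $\g$ is diagonal, then it contains finitely many $\kk_0$-types, and $A(\p,E)$ has uniformly finite type for every one-dimensional $E$.
\end{prop}

\begin{proof}
Use a diagonal chain. Every $\kk_0$-type of $V_n$ occurs in $V_1\oplus V_1^*\oplus\CC$, which proves the first assertion. Let $b$ be the sum of the dimensions of these types. Let $G_n$ be the centralizer of $\kk_0$ in $GL(V_n)$, $O(V_n)$ or $Sp(V_n)$, according to the type of $\g_n$. It is a product of at most $b$ general linear, orthogonal and symplectic groups. Moreover, $V_n$ is a sum of at most $b$ natural or conatural modules of the factors.

By the first fundamental theorem of invariant theory, the $G_n$-invariants in $(V_n\otimes V_n^*)^{\otimes2t}$ are spanned by complete contractions. Hence $\dim\operatorname{End}_{G_n}(\g_n^{\otimes t})\le b^{4t}(4t)!$. The group $G_n$ has at most $2^b$ components, and its Lie algebra equals $\cc_n$ up to scalars. So the $\cc_n$-module $\g_n^{\otimes t}$ has length at most $2^bb^{4t}(4t)!$.

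Let $X_n$ be the image of $R^s\Gamma(\ind_{\p_n}^{\g_n}E)$ in $A(\p,E)$. By Theorem \ref{main}(a) and (\ref{mbar}), $X_n\ty\nu$ is a subquotient of $\bigoplus_{t\le(\nu-\mu)(h)}\g_n^{\otimes t}\otimes E$. Its length is thus bounded in $n$.
\end{proof}

\begin{theo}\label{iff}
Let $\kk_0\ne0$ be semisimple. A simple strict $(\g,\kk)$-module of uniformly finite type exists if and only if $\g$ is diagonal.
\end{theo}

Sufficiency follows from Corollary \ref{strict} and Proposition \ref{fin}. For necessity, we take $h$ to be the sum of the positive coroots of $\kk_0$. After dropping terms of the chain, we may assume that the rank $l$ of $\g_1$ exceeds $2s+8$.

\begin{lemma}\label{many}
For each $b$, only finitely many simple finite dimensional $\g_1$-modules contain at most $b$ distinct $\kk_0$-types.
\end{lemma}

\begin{proof}
Choose a Cartan subalgebra of $\g_1$ containing $\ft_0$, and positive roots making $h$ dominant. Let $L(\lambda)$ be the simple $\g_1$-module of highest weight $\lambda$, and let $\omega$ be a fundamental weight. We first show that some $L(j\omega)$ contains two distinct $\kk_0$-types.

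Otherwise each $L(j\omega)$ is a multiple of $V(j\omega|_{\ft_0})$. The multiplicity is the dimension of the top eigenspace of $h$, which is the simple $\m_1$-module of highest weight $j\omega$. Compare degrees in $j$ in the Weyl dimension formulas for $\g_1$, $\m_1$ and $\kk_0$. It follows that at most $s$ roots $\alpha$ of $\g_1$ satisfy $\alpha(h)>0$ and $\omega(\alpha^\vee)>0$.

In types $B,C,D$, however, all the roots $\varepsilon_1+\varepsilon_i$ with $1<i<l$ satisfy both inequalities. In type $A$, the spectrum of $h$ in $V_1$ is symmetric about $0$. So either all the roots $\varepsilon_1-\varepsilon_i$ with $i>(l+1)/2$, or all the roots $\varepsilon_i-\varepsilon_{l+1}$ with $i\le(l+1)/2$, satisfy them. This contradicts $l>2s+8$.

Thus some $L(j\omega)$ has $\kk_0$-highest vectors $u,u'$ of different weights. The Cartan product makes $\bigoplus_\lambda L(\lambda)$ an integral domain. If $\lambda-bj\omega$ is dominant and $u''$ is a $\kk_0$-highest vector of $L(\lambda-bj\omega)$, then the products $u^i(u')^{b-i}u''$, $0\le i\le b$, give $b+1$ distinct types in $L(\lambda)$. So all coordinates of $\lambda$ are bounded if $L(\lambda)$ has at most $b$ types.
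\end{proof}

\begin{proof}[Proof of necessity in Theorem \ref{iff}]
Let $X=\cup_nX_n$ be simple, strict and of uniformly finite type. We may assume that $X_1\ty\nu\neq0$ for some $\nu$. We first bound the number of $\kk_0$-types in $V_n$.

Let $\theta$ be the highest root of a simple ideal $\kk'$ of $\kk_0$, with root vector $x_\theta$. For each $\kk_0$-type $\tau$ of $V_n$ which is non-trivial on $\kk'$, consider the operator equal to $x_\theta$ on the isotypic components of $\tau$ and $\tau^*$, and to $0$ on the others. These operators span a subspace $S_n\subset\g_n$ whose dimension is at least half the number of such $\tau$. The elements of $S_n$ are nilpotent, have weight $\theta$, and commute with $\nb_0$ and $\cc_n$.

Choose a simple $\cc_n$-submodule $W\subset X_n\ty\nu$; it is finite dimensional. The action on $X$ gives a linear map
$$S_n\to\Hom_{\cc_n}(W,X_n\ty{\nu+\theta}).$$
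By (\ref{nil}) and strictness, its kernel lies in $\kk^\theta=\CC x_\theta$. The dimension of its target is at most the length of $X_n\ty{\nu+\theta}$. So $\dim S_n$ is bounded. Letting $\kk'$ vary, we see that the number of $\kk_0$-types in $V_n$ is bounded. By Lemma \ref{many}, only finitely many simple $\g_1$-modules occur in the $V_n$.

Let $y$ be the semisimple element of a principal $sl(2)$-triple in $\g_1$, and let $e_n\in\ZZ$ be its largest eigenvalue in $V_n$. We have just shown that $e_n$ is bounded. Also $e_n\geq l>8$, since $V_n$ is a non-trivial $\g_1$-module. The eigenvalues $y_1\ge y_2\ge\dots$ of $y$ in $V_n$ are symmetric about $0$, and satisfy $y_2\ge y_1-2$ and $y_3\ge y_1-4$.

Choose positive roots of $\g_n$ making $y$ dominant. The highest weights of $V_n$ and $V_n^*$ take the value $y_1=e_n$ on $y$. Any other fundamental weight takes a value at least $y_1+y_2$ or, for a spin weight, at least $\frac12(y_1+y_2+y_3)$. Both numbers exceed $e_n$. Hence $y$ has an eigenvalue greater than $e_n$ in every simple finite dimensional $\g_n$-module other than $\CC$, $V_n$ and $V_n^*$. So $e_{n+1}\ge e_n$, with equality only if $V_{n+1}$ is a sum of copies of these three modules. As $e_n$ is bounded, the chain is diagonal from some point on.
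\end{proof}

Following \cite{PSZ1,PZ2}, call $\kk$ \emph{primal} if it is a maximal locally reductive subalgebra of $\g[X]$ for a simple $(\g,\kk)$-module $X$ of finite type.

\begin{corollary}\label{primal}
Let $\g$ be diagonal, and let $\kk_0\ne0$ be any finite dimensional reductive in $\g$ subalgebra. Then $\kk$ is primal. If $C_\g([\kk_0,\kk_0])=C_\g(\kk_0)$, there is a simple strict $(\g,\kk)$-module of finite type.
\end{corollary}

\begin{proof}
Replacing the center $\mathfrak z$ of $\kk_0$ by its algebraic hull in $\g_1$ changes neither $\cc$ nor $\kk$. So we may assume that $\mathfrak z$ is spanned by elements with integer eigenvalues in $\g$. Recall that $\g$ has finitely many $\kk_0$-types. Choose such an element $h''\in\mathfrak z$ on which no non-zero $\mathfrak z$-weight of $\g$ vanishes. Let $h'$ be the sum of the positive coroots of $\kk_0$, and put $h=jh'+h''$ with $j\in\ZZ$ large. Then no $\kk_0$-submodule of $\p$ is non-trivial on $[\kk_0,\kk_0]$. Hence
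$$\q=\cc\oplus\fu,\qquad\fu=C_\g([\kk_0,\kk_0])\cap\n .$$

By Theorem \ref{simple} and Proposition \ref{fin}, some $A=A(\p,\CC_\chi)$ is simple and of finite type. Each $\q_n$ commutes with $[\kk_0,\kk_0]$ and acts locally finitely on $M$. By Lemma \ref{bgg} it acts locally finitely on $A$. Theorem \ref{main}(b) now gives $\g[A]=\kk\oplus\fu$, where $\fu$ is an ideal. If $C_\g([\kk_0,\kk_0])=\cc$, then $\fu=0$.

A subalgebra of $\g[A]$ properly containing $\kk$ contains some non-zero $x\in\fu$. If it were locally reductive, $h$ and $x$ would lie in a finite dimensional reductive subalgebra $\mathfrak l\subset\g[A]$. The nilpotent ideal $\mathfrak l\cap\fu$ would then be central in $\mathfrak l$, whereas $[h,x]\ne0$.
\end{proof}

\section{The case of iterated tensor squares}

Let $V_1=\CC^2$, $V_{n+1}=V_n\otimes V_n$ and $\g_n=sl(V_n)$, with the embeddings $x\mapsto x\otimes1+1\otimes x$. Take $\kk_0=\g_1=sl(2)$. By Corollary \ref{strict}, there are simple strict $(\g,\kk)$-modules.

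\begin{theo}\label{counter}
For this pair, no simple strict $(\g,\kk)$-module has finite type.
\end{theo}

\begin{proof}
Let $V_{n,i}$ be the $\kk_0$-isotypic component of $V_n$ with highest weight $2^{n-1}-2i$, and let $P_{n,i}$ be the projection onto it. Put
$$N_n^i=\{x\in\g_n\mid xV_{n,j}=0\text{ for all }j<i\}.$$
By the Clebsch-Gordan rule, $\bigoplus_{j<i}V_{n+1,j}$ lies in the tensor square of $\bigoplus_{j<i}V_{n,j}$. Hence $N_n^i\subset N_{n+1}^i$, and the unions $N^i=\cup_nN_n^i$ form a descending chain of $\kk$-submodules of $\g$.

Let $z_{n,i}$ be the traceless part of $-P_{n,i}$. It is central in $\kk_n$. Its eigenvalues in $\g_n$ lie in $\{1,0,-1\}$, and the component of $x\in\g_n$ of eigenvalue $1$ is
$$x^+=(1-P_{n,i})\,x\,P_{n,i}.$$
Let $X$ be a simple $(\g,\kk)$-module of finite type, and let $0\ne v\in X$. Decompose $v$ into generalized eigenvectors of $z_{n,i}$. Let $v^+$ be a non-zero component whose eigenvalue $\lambda$ has maximal real part. Then
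\begin{equation}\label{top}
\text{the component of $xv$ of eigenvalue $\lambda+1$ is $x^+v^+$.}
\end{equation}

Let $F$ be a simple $\kk$-submodule of $X$, and let $0\ne v\in F$. Let $u_n$ be a highest vector of $V_{n,0}$, and let $\omega$ span the trivial module $V_{2,1}$. Define $x_0\in\g_2$ by $x_0\omega=u_2$ and $x_0V_{2,0}=0$. It has weight $2$. The $\kk$-module $Q=U(\kk)x_0v$ has finite length.

For $n\ge2$ put $i=2^{n-2}$, so that $V_n=V_2^{\otimes i}$, and let $u=\omega^{\otimes i}\in V_{n,i}$. Let $x_i=x_0^+$ and $v_i=v^+$, both taken with respect to $z_{n,i}$. Then $x_i\in N_n^i$ has weight $2$, and $x_iu=x_0u\ne0$. By (\ref{top}), $x_iv_i\in Q\cap N^iF$.

The descending chain of submodules $Q\cap N^iF$ stabilizes. So we can fix $n$, and the corresponding $i$, with $x_iv_i\in N^{i+1}F$. Since $v_i$ generates $F$, there is $n'\geq n$ such that
$$x_iv_i\in N_{n'}^{i+1}\cdot U(\kk_{n'})v_i .$$
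Now take components with respect to $z_{n',i}$, and let $\lambda$ be the eigenvalue of $v_i^+$. The eigenvalues occurring in $U(\kk_{n'})v_i$ are those occurring in $v_i$. Also $x^+=0$ for all $x\in N_{n'}^{i+1}$. So $x_iv_i$ has no component of eigenvalue $\lambda+1$, and (\ref{top}) gives
$$x_i^+v_i^+=0 .$$

It remains to see that $x_i^+\ne0$. Write $V_{n'}$ as a tensor power of $V_n$. The vector $u'=u\otimes u_n\otimes\dots\otimes u_n$ is a highest vector of $V_{n',i}$. Since $x_iu_n=0$, we have $x_iu'=x_iu\otimes u_n\otimes\dots\otimes u_n\ne0$. The weight of this vector exceeds all weights of $V_{n',i}$, so $x_i^+u'=x_iu'\ne0$.

Thus $x_i^+$ is a nilpotent element of $\g_{n'}$ which does not preserve $V_{n',i}$, and so does not lie in $\kk$. It kills a non-zero vector of $X$. By (\ref{nil}), $\g[X]\ne\kk$.
\end{proof}

\end{document}
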